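\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Strong Solutions of Degenerate SDEs with Discontinuous Drift beyond the Non-Parallelity Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
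\maketitle

\begin{abstract}
The known theorems on strong solutions of stochastic differential equations (SDEs) with degenerate diffusion and a drift that jumps across a hypersurface require the noise to be transversal to that hypersurface.

We show that no such condition is needed when the irregular part of the drift acts in the directions of the noise. For real-analytic $b,\sigma$ and every locally bounded subanalytic $u$, the equation $dX=b(X)\,dt+\sigma(X)(u(X)\,dt+dW)$ has a unique maximal strong solution from every initial point. No ellipticity, bracket or transversality condition is imposed. For smooth $b,\sigma$ satisfying H\"ormander's condition, the same holds if $u$ is piecewise Lipschitz across finitely many arbitrary smooth hypersurfaces. For general smooth $b,\sigma$ it can fail even if $u$ is the indicator function of a half-space.

For jumps in other directions we replace transversality by a condition on relative degrees, which is necessary and sufficient for linear relay systems. Applications include bang-bang feedback laws, Langevin equations with discontinuous forces, and the particle system of the one-dimensional Vlasov--Poisson--Fokker--Planck equation.
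\end{abstract}

\section{Introduction}

This article concerns strong solutions of the SDE
\begin{equation}\label{eq:sde}
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t
\end{equation}
in $\R^d$, where $\mu$ is discontinuous and $\sigma\sigma^\top$ may be singular everywhere.

For uniformly elliptic Lipschitz $\sigma$, Zvonkin \cite{Zv} and Veretennikov \cite{Ve1} obtain a unique strong solution for every bounded measurable drift. In \cite{Ve2} the diffusion may degenerate, but the coefficients must be smooth in the variables that carry no noise. Leobacher, Sz\"olgyenyi and Thonhauser \cite{LST} allow all components of the drift to jump across a hypersurface $\Theta=\{f=0\}$, provided that
\begin{equation}\label{eq:np}
\sigma^\top\nabla f\ne0\quad\text{on }\Theta.
\end{equation}
They also give an equation that violates \eqref{eq:np} and has no solution. This \emph{non-parallelity condition} underlies the later theory, see Leobacher and Sz\"olgyenyi \cite{LS} and M\"uller-Gronbach, Rauh\"ogger and Yaroslavtseva \cite{MRY}. It is a severe restriction. It fails at every point of $\Theta$ for a mechanical system with random forces that switches according to its position. If $\sigma$ is constant and of rank less than $d$, it fails somewhere on every compact hypersurface without boundary.

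A second line of work uses the propagation of the noise through the drift. For kinetic equations, Chaudru de Raynal \cite{CdR} and Wang and Zhang \cite{WZ} need H\"older regularity of order at least $2/3$ in the position. Fedrizzi et al.\ \cite{FFPV} and Zhang \cite{Zh} need a corresponding Sobolev regularity. For longer chains the exponents of Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM} tend to $1$. All these hypotheses exclude jumps in the noiseless variables. Results based on a priori bounds for the law of the solution, such as \cite{CJ}, do not treat every initial point. Accordingly, Hauray and Salem \cite{HS} prove weak well-posedness for Langevin particles on the line with Coulomb interaction and leave strong well-posedness open.

To see that \eqref{eq:np} cannot be the whole answer, compare
\[
\begin{cases}dQ_t=(P_t+\sgn Q_t)\,dt,\\ dP_t=dW_t,\end{cases}
\qquad\text{and}\qquad
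\begin{cases}dQ_t=P_t\,dt,\\ dP_t=\sgn(Q_t)\,dt+dW_t,\end{cases}
\]
both started at the origin. The noise and the surface are the same, and they are parallel. The first system has the two local solutions $Q_t=\pm t+\int_0^tW_s\,ds$. The second turns out to have a unique strong solution. What matters is whether the jump of the drift can move the process off the surface faster than the noise does.

Our main result is Theorem \ref{thm:main}. Its principal part concerns equations
\begin{equation}\label{eq:matched}
dX_t=b(X_t)\,dt+\sigma(X_t)\big(u(X_t)\,dt+dW_t\big),
\end{equation}
in which a feedback $u$ enters through the same vector fields as the noise. As in control theory, we call such a drift \emph{matched}. Girsanov's theorem solves \eqref{eq:matched} weakly, so the question is whether the solution is a function of $W$. We prove:
\begin{quote}
\emph{If $b$ and $\sigma$ are real-analytic, then for every locally bounded subanalytic $u$ and every initial point, \eqref{eq:matched} has a unique maximal strong solution.}
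\end{quote}
The discontinuity set may have corners, cusps and self-intersections. It may be tangent to the noise to any order, and it may contain the whole trajectory. The theorem has two further parts. One treats smooth coefficients under H\"ormander's condition. The other treats jumps that are not matched, and contains the existence and uniqueness theorems of \cite{LST,LS,MRY} as the case of relative degree one. Theorem \ref{thm:sharp} and Example \ref{ex:smooth} show in which sense the hypotheses cannot be weakened.

We do not transform the drift away. For \eqref{eq:matched} we change the measure so that one of two solutions solves the equation with $u=0$, and interpolate between the solutions as in the Alekseev--Gr\"obner formula (see \cite{HHJM} for a stochastic version). Uniqueness then reduces to an $L^1$ bound for the derivative of $u$ composed with a smooth stochastic flow. This bound combines Kusuoka's integration by parts along Lie brackets \cite{Ku} with the observation that a subanalytic function has uniformly bounded variation along the flow lines of each bracket. For jumps that are not matched we use a density estimate, obtained by iterating the freezing argument of Fournier and Printems \cite{FP}.

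Section \ref{sec:first} contains the definitions, the assumptions and four lemmas. The theorems are proved in Section \ref{sec:main}, and Section \ref{sec:ex} gives applications and a counterexample. The part of the argument that uses Malliavin calculus is in the appendix.

\section{Definitions and first results}\label{sec:first}

All filtrations satisfy the usual conditions, and $W$ is an $m$-dimensional Brownian motion with respect to the filtration $(\cF_t)_{t\ge0}$. The drift $\mu:\R^d\to\R^d$ is Borel and locally bounded, and $\sigma:\R^d\to\R^{d\times m}$ is locally Lipschitz. We write $|\cdot|$ for Euclidean norms and $B_r$ for the open ball of radius $r$ about $0$. A vector field $V$ is identified with the operator $V\cdot\nabla$, and $e^{sV}$ is its flow. The constant $C$ may change from line to line.

\begin{definition}
A \emph{local solution} of \eqref{eq:sde} is a pair $(X,\tau)$, consisting of a continuous adapted process and a bounded stopping time, such that
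\[
X_t=X_0+\int_0^{t\wedge\tau}\mu(X_s)\,ds+\int_0^{t\wedge\tau}\sigma(X_s)\,dW_s,\qquad t\ge0.
\]
\emph{Pathwise uniqueness} holds if any two local solutions $(X,\tau)$, $(Y,\tau')$ on the same filtered space, with the same $W$ and with $X_0=Y_0$, agree on $[0,\tau\wedge\tau']$. A \emph{maximal solution} is a process $(X_t)_{t<\zeta}$ that solves \eqref{eq:sde} up to its exit time from each $B_R$, where $\zeta$ is the limit of these times as $R\to\infty$. It is \emph{global} if $\zeta=\infty$, and \emph{strong} if it is adapted to the completed filtration of $W$.
\end{definition}

A function on a ball $U$ is \emph{piecewise Lipschitz with switching functions $f_i$} (finitely many, possibly none) if it is bounded and, for each choice of signs $\epsilon_i\in\{-1,1\}$, Lipschitz on $\{x\in U:\epsilon_if_i(x)>0\text{ for all }i\}$. We put $\Theta=\bigcup_i\{f_i=0\}$.

A set or map is \emph{tame} if it is definable in the o-minimal structure $\R_{\rm an}$, see \cite{vdD,DM}. A bounded map on a ball is tame exactly if its graph is subanalytic. Semialgebraic maps are tame. So is the restriction to a compact semialgebraic set of a map that is analytic near that set. We use the following facts \cite[Chapters 1 and 3]{vdD}.
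\begin{itemize}
\item[(T1)] Closures, compositions, algebraic operations and infima over tame families preserve tameness.
\item[(T2)] The domain of a tame function is a finite disjoint union of tame sets, each open in its closure, on each of which the function is continuous.
\item[(T3)] For a tame family of continuous functions on an interval there is $n_0$ such that every member is piecewise monotone with at most $n_0$ pieces.
\end{itemize}

For smooth $b$ and $\sigma$, let $V_1,\dots,V_m$ be the columns of $\sigma$ and let $V_0=b-\frac12\sum_j(DV_j)V_j$. A \emph{word} is a finite sequence $\alpha$ of letters from $\{0,\dots,m\}$ whose last letter is not $0$. We define $V_{i\alpha}=[V_i,V_\alpha]$ recursively. The \emph{weight} $\|\alpha\|$ is the number of letters, with each letter $0$ counted twice.

The next notion is adapted from control theory \cite{Is}.

\begin{definition}\label{def:rd}
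A function $f$ has \emph{relative degree} $r\in\N$ at $x_0$ if there are $C^2$ functions $f^{[0]}=f,f^{[1]},\dots,f^{[r-1]}$ on a neighbourhood of $x_0$ such that $\sigma^\top\nabla f^{[r-1]}(x_0)\ne0$ and, everywhere on this neighbourhood,
\begin{equation}\label{eq:rd}
\sigma^\top\nabla f^{[k]}=0,\qquad
\mu\cdot\nabla f^{[k]}+\tfrac12\operatorname{tr}\big(\sigma\sigma^\top\nabla^2f^{[k]}\big)=f^{[k+1]},\qquad 0\le k\le r-2.
\end{equation}
\end{definition}

Thus the noise appears after $r-1$ differentiations of $t\mapsto f(X_t)$, and the jumps of $\mu$ do not appear earlier. For $r=1$ this is \eqref{eq:np}.

\begin{assumption}\label{ass}
Every $x_0\in\R^d$ is the centre of a ball on which one of the following conditions holds. The condition may depend on $x_0$.
\begin{itemize}
\item[(A)] $\mu=b+\sigma u$, where $b$ and $\sigma$ are real-analytic, and $|u(x)-u(y)|\le|v(x)-v(y)|$ for some bounded tame vector-valued map $v$.
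\item[(H)] $\mu=b+\sigma u$, where $b$ and $\sigma$ are $C^\infty$, the vectors $V_\alpha(x_0)$ span $\R^d$, and $u$ is Borel and piecewise Lipschitz with $C^\infty$ switching functions satisfying $\nabla f_i(x_0)\ne0$.
\item[(R)] $\mu$ is piecewise Lipschitz, and each of its switching functions has a relative degree at $x_0$.
\end{itemize}
\end{assumption}

\begin{remark}
Condition (A) allows every bounded tame $u$. It also allows every $u$ that is Lipschitz on each set $S_i$ of a finite tame partition of the ball: take for $v$ a multiple of $x\mapsto(x,(1_{S_i}(x))_i)$. In (H) and (R) the surfaces may intersect or touch one another in any way.
\end{remark}

We first prepare cases (A) and (H), taking $x_0=0$. There are $\ell\in\N$, $\rho>0$ and smooth functions $c^i_{\alpha\beta}$ such that, with $\cA=\{\alpha:\|\alpha\|\le\ell\}$,
\begin{equation}\label{eq:fg}
[V_i,V_\alpha]=\sum_{\beta\in\cA}c^i_{\alpha\beta}V_\beta\quad\text{on }B_{5\rho},\qquad 0\le i\le m,\ \alpha\in\cA.
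\end{equation}
Under (H) this follows from the spanning condition. Under (A) it follows because the ring of analytic germs at $0$ is Noetherian, so that the module generated by all $V_\alpha$ is generated by finitely many of them. If $i\alpha\in\cA$, we choose $c^i_{\alpha\beta}=\delta_{i\alpha,\beta}$. We take $\rho$ so small that (A) or (H) holds on $B_{5\rho}$, and that under (H) we have $\max_{\alpha\in\cA}|V_\alpha f_i|\ge c>0$ there for all $i$.

Multiply the $V_i$, the $f_i$, and the $c^i_{\alpha\beta}$ with $i\alpha\notin\cA$ by a function in $C_c^\infty(B_{5\rho})$ that equals $1$ on $B_{4\rho}$. We keep the notation, and form $\sigma$ and the brackets from the modified fields. Then \eqref{eq:fg} holds on $B_{4\rho}$. Put $W^0_t=t$, and let $\phi_{s,t}$ be the stochastic flow of smooth diffeomorphisms \cite[Chapter 4]{Kun} of
\begin{equation}\label{eq:ref}
dX_t=\sum_{i=0}^mV_i(X_t)\circ dW^i_t.
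\end{equation}
We write $\phi_t=\phi_{0,t}$. The process $(\phi_{s,s+r})_{r\ge0}$ is independent of $\cF_s$ and has the law of $(\phi_r)_{r\ge0}$.

Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $(-\infty,\rho]$ and $\chi=0$ on $[2\rho,\infty)$. Fix also $\kappa>0$ with $\kappa\max_{\alpha\in\cA}\|V_\alpha\|_\infty<\rho$; under (H) it will be decreased once more. For $\lambda\in(0,1]$ let $V^\lambda_\alpha=\lambda^{\|\alpha\|}V_\alpha$.

\begin{definition}\label{def:reg}
A function $v\in C^\infty(\R^d)$ is \emph{$N$-regular} if $|v|\le N$ and for every $\lambda\in(0,1]$ there are continuous functions $w_\alpha\ge0$, $\alpha\in\cA$, with
\[
\sum_{\alpha\in\cA}|V^\lambda_\alpha v|\le\sum_{\alpha\in\cA}w_\alpha\ \text{ on }B_{2\rho},
\qquad
\int_0^\kappa w_\alpha(e^{sV^\lambda_\alpha}x)\,ds\le N\ \text{ for }x\in B_{3\rho}.
\]
\end{definition}

The choice $w_\alpha=|V^\lambda_\alpha v|$ shows that $v$ is $N$-regular if $|v|\le N$ and $v$ has variation at most $N$ along every curve $[0,\kappa]\ni s\mapsto e^{sV_\alpha}x$ with $\alpha\in\cA$ and $x\in B_{3\rho}$.

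\begin{lemma}\label{lem:grad}
There is $C$ such that for all $N$-regular $v$, all $t\in(0,1]$, $x\in\R^d$ and $1\le j\le m$,
\[
\E\Big[\chi\Big(\sup_{s\le t}|\phi_s(x)|\Big)\,\big|V_j(v\circ\phi_t)(x)\big|\Big]\le CNt^{-1/2}.
\]
\end{lemma}

The proof is given in Appendix \ref{app}. The next lemma turns this bound into an estimate for finite adapted perturbations.

\begin{lemma}\label{lem:transfer}
Let $h$ be a bounded progressive $\R^m$-valued process. Let $X$ solve \eqref{eq:ref}, and let $Y$ solve \eqref{eq:ref} with the additional drift $\sigma(Y_t)h_t$, where $Y_0=X_0$. Let $E_t$ be the event that $X$ and $Y$ stay in $\overline B_\rho$ up to time $t$. Then for all $N$-regular $v$ and $t\le1$,
\[
\E\big[1_{E_t}|v(X_t)-v(Y_t)|\big]\le CN\int_0^t(t-s)^{-1/2}\,\E|h_s|\,ds.
\]
\end{lemma}

\begin{proof}
Let $\eta$ solve the random differential equation
\[
\dot\eta_s=D\phi_s(\eta_s)^{-1}\sigma(\phi_s(\eta_s))h_s,\qquad\eta_0=X_0.
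\]
Its right-hand side is smooth in space and vanishes outside $B_{5\rho}$, so there is a unique solution, and it is adapted. By the It\^o--Wentzell formula $\phi_s(\eta_s)$ solves the equation for $Y$. Hence $Y_s=\phi_s(\eta_s)$. For $s\le r$ it follows that
\[
\phi_r(\eta_s)=\phi_{s,r}(Y_s),\qquad
\partial_s\phi_r(\eta_s)=D\phi_{s,r}(Y_s)\sigma(Y_s)h_s.
\]
Fix $t$. For $0\le s\le t$ put
\[
S(s)=\sup_{r\le t}|\phi_r(\eta_{r\wedge s})|,\qquad G(s)=\chi(S(s))\,v(\phi_t(\eta_s)).
\]
The path $r\mapsto\phi_r(\eta_{r\wedge s})$ equals $X$ for $s=0$ and $Y$ for $s=t$. So $G(t)-G(0)=v(Y_t)-v(X_t)$ on $E_t$.

The function $S$ is absolutely continuous, and $|S'(s)|\le\Lambda_s|h_s|$ with $\Lambda_s=\sup_{s\le r\le t}|D\phi_{s,r}(Y_s)\sigma(Y_s)|$. Since $\chi$ is non-increasing, for almost every $s$ we have
\[
|G'(s)|\le|h_s|\Big(N\|\chi'\|_\infty\Lambda_s+\chi\Big(\sup_{s\le r\le t}|\phi_{s,r}(Y_s)|\Big)\sum_{j=1}^m|V_j(v\circ\phi_{s,t})(Y_s)|\Big).
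\]
Condition on $\cF_s$. The variables $h_s$ and $Y_s$ are $\cF_s$-measurable, and the flow after time $s$ is independent of $\cF_s$. Thus $\E[\Lambda_s|\cF_s]\le C$, and Lemma \ref{lem:grad} gives $\E|G'(s)|\le CN(t-s)^{-1/2}\E|h_s|$. Integrate over $s$.
\end{proof}

\begin{lemma}\label{lem:approx}
Assume (A) or (H). There are $N<\infty$, a Borel set $\cN$ and finitely many sequences $(v^n_k)_{n\in\N}$ of $N$-regular functions such that
\begin{equation}\label{eq:dom}
|u(x)-u(y)|\le\liminf_{n\to\infty}\sum_k|v^n_k(x)-v^n_k(y)|,\qquad x,y\in\overline B_\rho\setminus\cN,
\end{equation}
and $\P(\phi_t(x)\in\cN)=0$ for all $x\in\overline B_\rho$ and $t>0$.
\end{lemma}

\begin{proof}
\emph{Case (A).} We take $\cN=\emptyset$. It suffices to show that a bounded tame scalar function $v$, extended by zero, is a pointwise limit of $N$-regular functions with $N$ fixed. By (T2) and linearity we may assume that $v\ge0$, that $v$ vanishes outside a tame set $S$ which is open in $\overline S$, and that $v$ is continuous on $S$. Then $v$ is lower semicontinuous on $\overline S$. Define
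\[
v_\eps(x)=\Big(1-\frac{\operatorname{dist}(x,\overline S)}{\eps}\Big)^+
\min\Big\{\|v\|_\infty,\ \inf_{y\in\overline S}\Big(v(y)+\frac{|x-y|}{\eps}\Big)\Big\}.
\]
These functions are Lipschitz, take values in $[0,\|v\|_\infty]$, and converge to $v$ at every point as $\eps\to0$. By (T1) they are jointly tame in $(\eps,x)$.

For $(s,x)\in[0,\kappa]\times\overline B_{3\rho}$ the point $e^{sV_\alpha}x$ lies in $B_{4\rho}$, where $V_\alpha$ is analytic. So $(s,x)\mapsto e^{sV_\alpha}x$ is tame on this set, and the functions
\[
[0,\kappa]\ni s\mapsto v_\eps(e^{sV_\alpha}x-z)
\]
form a tame family with parameters $(\eps,x,z)$. By (T3) their variations are bounded by a single constant. This bound survives averaging over $z$. Hence all mollifications of all $v_\eps$ are $N$-regular with the same $N$. Take for $v^n$ a mollification of $v_{1/n}$ that differs from it by at most $1/n$.

\emph{Case (H).} We take $\cN=\Theta\cap\overline B_\rho$, a Lebesgue null set. Since the brackets span $\R^d$ at $x\in\overline B_\rho$, the law of $\phi_t(x)$ is absolutely continuous by H\"ormander's theorem \cite[Theorem 2.3.2]{Nu}. Off $\Theta$ we have
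\[
|u(x)-u(y)|\le C\sum_k|x_k-y_k|+C\sum_i|1_{\{f_i(x)>0\}}-1_{\{f_i(y)>0\}}|.
\]
The coordinate functions, cut off outside $B_{4\rho}$, are $N$-regular for some $N$. Let $f$ be one of the $f_i$. Let $g$ be smooth and non-decreasing with $g=0$ on $(-\infty,0]$ and $g=1$ on $[1,\infty)$. Then $v^n=g(nf)\to1_{\{f>0\}}$, and it remains to show that $v^n$ is $N$-regular uniformly in $n$.

Let $\psi:[0,\infty)\to[0,1]$ be continuous with $\psi=0$ on $[0,c/2]$ and $\psi=1$ on $[c,\infty)$. Put
\[
w_\alpha=\#\cA\cdot|V^\lambda_\alpha v^n|\,\psi(\lambda^{-\ell}|V^\lambda_\alpha f|).
\]
At a point of $B_{2\rho}$, a word that maximizes $|V^\lambda_\alpha f|$ also maximizes $|V^\lambda_\alpha v^n|$, and it satisfies $|V^\lambda_\alpha f|\ge c\lambda^\ell$. This gives the first inequality in Definition \ref{def:reg}.

For the second, let $q(s)=f(e^{sV^\lambda_\alpha}x)$. Then $|q^{(\ell+1)}|\le C\lambda^{\ell+1}$. If $\kappa$ is small enough, independently of $x,\lambda,n$, then on $[0,\kappa]$ the function $q'$ is within $c\lambda^\ell/8$ of a polynomial $p$ of degree less than $\ell$. The factor $\psi(\lambda^{-\ell}|q'|)$ vanishes outside $\{|p|>c\lambda^\ell/4\}$. This set consists of at most $2\ell$ intervals. On each of them $q'\neq0$, so $g(nq)$ is monotone and has variation at most $1$. Thus $\int_0^\kappa w_\alpha(e^{sV^\lambda_\alpha}x)\,ds\le2\ell\,\#\cA$.
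\end{proof}

For case (R) we need a density bound that does not depend on any regularity of the drift.

\begin{lemma}\label{lem:density}
Let $r\in\N$ and $K\ge1$. Let $\beta$ and $\gamma$ be progressive processes with values in $\R$ and $\R^m$ such that, for $0\le s\le t\le1$,
\[
|\beta_t|\le K,\qquad K^{-1}\le|\gamma_t|\le K,\qquad\E[|\gamma_t-\gamma_s|^4|\cF_s]\le K(t-s)^2.
\]
Then for $t\in(0,1]$ and $\cF_0$-measurable $\xi$, the random variable
\[
M=\xi+\int_0^t(t-s)^{r-1}(\beta_s\,ds+\gamma_s\cdot dW_s)
\]
has a density bounded by $Ct^{1/2-r}$, where $C$ depends only on $r$, $m$ and $K$.
\end{lemma}

\begin{proof}
Let $s_n=t(1-2^{-n})$, and let $M_n$ be defined like $M$ but with the integral taken over $[0,s_n]$. Put $a_n=|\gamma_{s_n}|^2$ and $v_n=\int_{s_n}^t(t-s)^{2r-2}ds$. The ratio $\nu=v_{n+1}/v_n=2^{1-2r}$ does not depend on $n$. Let $\Gamma(a,\cdot)$ be the centred normal density with variance $a$, and set
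\[
p_n(y)=\E\,\Gamma(a_nv_n,M_n-y).
\]
These are probability densities whose laws converge weakly to the law of $M$, and $\|p_0\|_\infty\le Ct^{1/2-r}$. It therefore suffices to prove
\begin{equation}\label{eq:rec}
\|p_{n+1}\|_\infty\le(1+C2^{-n/2})\|p_n\|_\infty.
\end{equation}

Write $\E_n=\E[\,\cdot\,|\cF_{s_n}]$ and $M_{n+1}=M_n+\sqrt{v_n}(G+R)$, where
\[
G=v_n^{-1/2}\int_{s_n}^{s_{n+1}}(t-s)^{r-1}\gamma_{s_n}\cdot dW_s.
\]
Given $\cF_{s_n}$, the variable $G$ is centred normal with variance $(1-\nu)a_n$. The hypotheses and the Burkholder--Davis--Gundy inequality give $\E_n[R^4+|a_{n+1}-a_n|^4]\le C4^{-n}$. With $z=(M_n-y)/\sqrt{v_n}$ we have
\[
p_{n+1}(y)=v_n^{-1/2}\E\,\Gamma(\nu a_{n+1},z+G+R),\qquad
p_n(y)=v_n^{-1/2}\E\,\Gamma(\nu a_n,z+G).
\]
For $a\in[K^{-2},K^2]$, both partial derivatives of $(a,z)\mapsto\Gamma(\nu a,z)$ are bounded by $C/(1+z^2)$. Also $(1+(z+w)^2)^{-1}\le2(1+w^2)(1+z^2)^{-1}$. Hence
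\begin{align*}
\E_n|\Gamma(\nu a_{n+1},z+G+R)-\Gamma(\nu a_n,z+G)|
&\le C\,\frac{\E_n[(|a_{n+1}-a_n|+|R|)(1+G^2+R^2)]}{1+z^2}\\
&\le\frac{C2^{-n/2}}{1+z^2}
\le C2^{-n/2}\sum_{j\in\mathbb Z}\frac{\Gamma(a_n,z-j)}{1+j^2}.
\end{align*}
Since $v_n^{-1/2}\E\,\Gamma(a_n,z-j)=p_n(y+j\sqrt{v_n})$, this proves \eqref{eq:rec}.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. Then \eqref{eq:sde} has the pathwise uniqueness property, and for every initial point it has a unique maximal solution, which is strong. If $|\mu(x)|+|\sigma(x)|\le C(1+|x|)$, this solution is global.
\end{theorem}

\begin{proof}
We show in Steps 1 and 2 that every $x_0$ is the centre of an open ball $U$ with the following two properties.
\begin{itemize}
\item[(E)] For every law on $U$ there is, on some filtered space, a local solution $(X,\tau)$ with this initial law and with $\tau=1\wedge\inf\{t:X_t\notin U\}$.
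\item[(U)] If $(X,\tau)$ and $(Y,\tau)$ are local solutions with $\tau\le1$, with values in $\overline U$ and with $X_0=Y_0$, then $\inf\{t:X_t\ne Y_t\}>0$ almost surely.
\end{itemize}
In these two steps we take $x_0=0$ and $U=B_\rho$.

\medskip
\underline{Step 1:} \emph{Cases (A) and (H).} Property (E) follows by applying Girsanov's theorem to a solution of \eqref{eq:ref}.

Let $X$ and $Y$ be as in (U). There is a measure $\Q$, equivalent to $\P$, under which
\[
\widetilde W_t=W_t+\int_0^{t\wedge\tau}u(X_s)\,ds
\]
is a Brownian motion. Put $h_t=1_{\{t<\tau\}}(u(Y_t)-u(X_t))$. On $[0,\tau]$ the process $X$ solves \eqref{eq:ref} driven by $\widetilde W$, and $Y$ solves the same equation with the additional drift $\sigma(Y_t)h_t$. Continue both processes after $\tau$ as solutions of these equations. Then Lemma \ref{lem:transfer} applies under $\Q$, and $\{t<\tau\}\subset E_t$.

For each $t>0$, Lemma \ref{lem:approx} shows that $\{t<\tau,\,X_t\in\cN\}$ is a null set for $\Q$, and hence for $\P$. By symmetry the same holds for $Y$. Now \eqref{eq:dom}, Fatou's lemma and Lemma \ref{lem:transfer} give
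\[
\E^\Q|h_t|\le\liminf_{n\to\infty}\sum_k\E^\Q\big[1_{E_t}|v^n_k(X_t)-v^n_k(Y_t)|\big]
\le C\int_0^t(t-s)^{-1/2}\,\E^\Q|h_s|\,ds.
\]
Iterating once yields $\E^\Q|h_t|\le C\int_0^t\E^\Q|h_s|\,ds$. By Gronwall's inequality $h=0$ almost everywhere. So $X$ and $Y$ solve the same equation with smooth coefficients, and $X=Y$.

\medskip
\underline{Step 2:} \emph{Case (R).} Let $r_i$ be the relative degree of $f_i$. Choose $\rho$ so small that (R) and \eqref{eq:rd} hold on a neighbourhood of $\overline B_{3\rho}$, and that each $|\sigma^\top\nabla f_i^{[r_i-1]}|$ is bounded below there.

Suppose that $X$ is an It\^o process with bounded drift and diffusion $\sigma(X_t)$, stopped at $\tau\le1$ and with values in $\overline U$. Suppose also that on $[0,\tau]$
\begin{equation}\label{eq:chain}
df_i^{[k]}(X_t)=f_i^{[k+1]}(X_t)\,dt,\qquad0\le k\le r_i-2.
\end{equation}
By \eqref{eq:rd} this holds for every local solution. Dropping the index $i$, we have for $t\le\tau$
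\[
f(X_t)=\sum_{k=0}^{r-1}\frac{t^k}{k!}f^{[k]}(X_0)+\int_0^t\frac{(t-s)^{r-1}}{(r-1)!}\,df^{[r-1]}(X_s).
\]
Here $df^{[r-1]}(X_s)=\beta_s\,ds+\gamma_s\cdot dW_s$ for $s\le\tau$, with bounded $\beta$ and with $\gamma_s=(\sigma^\top\nabla f^{[r-1]})(X_{s\wedge\tau})$. Put $\beta=0$ after $\tau$. Since $\sigma^\top\nabla f^{[r-1]}$ is Lipschitz, Lemma \ref{lem:density} applies and gives
\begin{equation}\label{eq:small}
\P(|f_i(X_t)|\le\delta,\ t\le\tau)\le C\delta\,t^{1/2-r_i},\qquad\delta\ge0,\ 0<t\le1.
\end{equation}

To prove (U), let $\tau_\eps=\tau\wedge\inf\{t:|X_t-Y_t|\ge\eps\}$. For $t\le\tau_\eps$ we have $|f_i^{[r_i-1]}(X_t)-f_i^{[r_i-1]}(Y_t)|\le C_1\eps$. Integrating \eqref{eq:chain} gives $|f_i(X_t)-f_i(Y_t)|\le C_1\eps t^{r_i-1}$. If $|f_i(X_t)|>C_1\eps t^{r_i-1}$ for all $i$, then $X_t$ and $Y_t$ lie in the same Lipschitz piece of $\mu$. Hence, by \eqref{eq:small}, for $T\le1$
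\[
\E\int_0^{T\wedge\tau_\eps}|\mu(X_t)-\mu(Y_t)|\,dt
\le C\eps T+C\sum_i\int_0^T\eps t^{r_i-1}t^{1/2-r_i}\,dt\le C\eps\sqrt T.
\]
By It\^o's isometry, the difference of the stochastic integrals at time $T\wedge\tau_\eps$ also has $L^1$ norm at most $C\eps\sqrt T$. Therefore
\[
\P\Big(\sup_{t\le T}|X_t-Y_t|\ge\eps\Big)\le\eps^{-1}\E|X_{T\wedge\tau_\eps}-Y_{T\wedge\tau_\eps}|\le C\sqrt T.
\]
Letting first $\eps\to0$ and then $T\to0$ proves (U).

To prove (E), change $\sigma$ outside $B_{3\rho}$ so that it is bounded and Lipschitz, and let $\mu^n$ be mollifications of $\mu1_{B_{3\rho}}$. Let $X^n$ be the corresponding solutions with the given initial law, and let $A^n_t=\int_0^t\mu^n(X^n_s)\,ds$. By the usual tightness argument and Skorokhod's representation we may assume that $(X^n,A^n)\to(X,A)$ uniformly on $[0,1]$ almost surely. Here $X=X_0+A+\int\sigma(X)\,dW$ for some Brownian motion $W$, and $A$ is adapted with bounded derivative. Let $\tau$ be as in (E).

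For $k\le r_i-2$, both $\nabla f_i^{[k]}$ and, by \eqref{eq:rd}, $\mu\cdot\nabla f_i^{[k]}$ are continuous. Hence $\mu^n\cdot\nabla f_i^{[k]}\to\mu\cdot\nabla f_i^{[k]}$ uniformly on $B_{2\rho}$. Passing to the limit in $\int\nabla f_i^{[k]}(X^n)\cdot dA^n$ gives $\dot A_t\cdot\nabla f_i^{[k]}(X_t)=(\mu\cdot\nabla f_i^{[k]})(X_t)$ for almost every $t<\tau$. So $X$ satisfies \eqref{eq:chain}, and \eqref{eq:small} shows that $X_t\notin\Theta$ for almost every $t<\tau$. As $\mu^n\to\mu$ locally uniformly on $B_{2\rho}\setminus\Theta$, we conclude that $\dot A_t=\mu(X_t)$ for almost every $t<\tau$.

\medskip
\underline{Step 3:} \emph{Pathwise uniqueness.} Cover $\R^d$ by countably many balls satisfying (U). Let two local solutions have the same initial value, and stop both at the smaller of their stopping times, called $\tau$. Put $\theta=\tau\wedge\inf\{t:X_t\ne Y_t\}$, so that $X_\theta=Y_\theta$.

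If $\P(\theta<\tau)>0$, then $F=\{\theta<\tau,\,X_\theta\in U\}$ has positive probability for one of the balls $U$. Shift time by $\theta$. On $F$, stop both processes at the first of the times $1$, $\tau-\theta$ and their exit times from $U$. Off $F$, replace them by the centre of $U$, stopped at time $0$. Now (U) contradicts the definition of $\theta$.

\medskip
\underline{Step 4:} \emph{Strong existence.} The equation stopped at $1\wedge\inf\{t:X_t\notin U\}$ is an SDE with predictable path-dependent coefficients. It has a weak solution for every initial law by (E), and it is pathwise unique by Step 3. By the Yamada--Watanabe theorem \cite[Theorem IV.1.1]{IW}, its solution is an adapted functional of the initial value and of $W$.

Cover $\overline B_R$ by finitely many such balls, and let $\delta>0$ be such that every ball of radius $\delta$ centred in $\overline B_R$ lies in one of them. Starting from the initial point, solve the stopped equation in the first ball that contains the $\delta$-neighbourhood of the current position, and repeat until the process leaves $B_R$. Each completed step lasts one unit of time or moves the process by at least $\delta$. The coefficients are bounded on $B_R$, so these steps cannot accumulate in finite time. We obtain a strong solution up to the exit time from $B_R$. By Step 3 these solutions are consistent as $R\to\infty$, and they define the unique maximal solution. Under linear growth, Gronwall's inequality bounds $\E\sup_{t\le T}|X_t|^2$ for the stopped solutions uniformly in $R$, so $\zeta=\infty$.
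\end{proof}

\begin{remark}\label{rem:abstract}
Conditions (A) and (H) were used only through the smoothness of $b$ and $\sigma$, the boundedness of $u$, the relations \eqref{eq:fg} and the conclusion of Lemma \ref{lem:approx}. The theorem remains true with these properties in their place.
\end{remark}

In two natural classes of equations, the conditions on the direction of the jump are also necessary.

\begin{theorem}\label{thm:sharp}
Let $\sigma\equiv\Sigma$ be constant.
\begin{enumerate}
\item[(i)] Let $b$ and $Z$ be real-analytic vector fields on $\R^d$. Pathwise uniqueness holds for $\mu=b+vZ$ with every bounded semialgebraic $v:\R^d\to\R$ if and only if $Z(x)$ lies in the range of $\Sigma$ for all $x$.
\item[(ii)] Let $A\in\R^{d\times d}$ and $n,J\in\R^d$, and put
\[
r_\Sigma=\inf\{k\ge1:n^\top A^{k-1}\Sigma\ne0\},\qquad r_J=\inf\{k\ge1:n^\top A^{k-1}J\ne0\}.
\]
Pathwise uniqueness holds for both drifts $\mu(x)=Ax\pm J\sgn(n\cdot x)$ if and only if $r_\Sigma\le r_J$. In that case both equations have a global strong solution from every initial point.
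\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $Z$ takes values in the range of $\Sigma$, then (A) holds with $u=v\Sigma^+Z$, where $\Sigma^+$ is the pseudoinverse. Otherwise there are $x_0$ and $n$ with $\Sigma^\top n=0$ and $n\cdot Z(x_0)=1$. Let $K>|n\cdot b(x_0)|$ and $v(x)=K\sgn(n\cdot(x-x_0))$. Let $X^\pm$ be the solutions from $x_0$ with the smooth drifts $b\pm KZ$. Then $t\mapsto\pm n\cdot(X^\pm_t-x_0)$ is $C^1$ with positive derivative at $0$. Up to a positive stopping time, $X^+$ and $X^-$ are therefore distinct solutions for $\mu=b+vZ$.

(ii) If $r_\Sigma\le r_J$ and $r_\Sigma<\infty$, then (R) holds with $r=r_\Sigma$ and $f^{[k]}(x)=n^\top A^kx$. If $r_\Sigma=r_J=\infty$, then every solution satisfies $n\cdot X_t=n^\top e^{tA}X_0$, and the equation reduces to a linear one.

Now let $r=r_J<r_\Sigma$, and choose the sign of $J$ so that $c=n^\top A^{r-1}J>0$. Put
\[
X^\pm_t=\pm\int_0^te^{(t-s)A}J\,ds+\int_0^te^{(t-s)A}\Sigma\,dW_s.
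\]
Since $n^\top e^{sA}\Sigma=O(s^r)$, integration by parts gives $n\cdot X^\pm_t=\pm ct^r/r!+o(t^r)$ almost surely as $t\to0$. So $X^+$ and $X^-$ are distinct solutions from $0$ up to a positive stopping time.
\end{proof}

\begin{remark}
The theorems of \cite{LST,LS,MRY} correspond to (R) with one switching function of relative degree one. In that case we need only a $C^2$ surface and no smoothness of the jump. Cases (A) and (H), and case (R) with $r\ge2$, allow \eqref{eq:np} to fail on all of $\Theta$. In comparison with \cite{CdR,CHM}, we admit jumps in the noiseless variables but ask for a piecewise or tame structure, so neither result contains the other.

We do not obtain a necessary and sufficient condition for general piecewise smooth equations. For instance, a jump that is not matched is not covered at an isolated point where the noise is tangent to $\Theta$.
\end{remark}

\section{Examples}\label{sec:ex}

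\begin{example}
Consider the Langevin equation in $\R^k\times\R^k$,
\begin{equation}\label{eq:kin}
dQ_t=P_t\,dt,\qquad dP_t=F(Q_t,P_t)\,dt+\Sigma\,dW_t,
\end{equation}
with invertible $\Sigma$. The force is matched and H\"ormander's condition holds. Theorem \ref{thm:main} applies if $F$ is locally bounded and subanalytic, or if $F$ is locally piecewise Lipschitz across finitely many smooth hypersurfaces of the phase space. The choice
\[
F_i(q,p)=\pm\frac1{2k}\sum_{j=1}^k\sgn(q_i-q_j)-p_i,\qquad\Sigma=\sqrt2\,I,
\]
is the particle system of \cite{HS}. It therefore has a unique global strong solution from every initial configuration, including those in which particles share both position and velocity.

For $k=1$, the time-optimal feedback $F=-\sgn(q+\frac12p|p|)$ of the double integrator is also covered. Its switching curve is not $C^2$ and is tangent to the noise at the origin. More generally, every bounded semialgebraic feedback is admissible for a chain of integrators of any length, with control and noise acting on the highest derivative.
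\end{example}

\begin{example}
In \eqref{eq:kin} let $\Sigma=I$ and $F=-\nabla\Psi(q)-p$, where $\Psi:\R^k\to\R$ is any convex function and $\nabla\Psi$ is a Borel selection of its subdifferential. We check the properties listed in Remark \ref{rem:abstract}.

Take $b=(p,0)$ and $\ell=3$. The only non-zero fields $V_\alpha$ are $V_j=\partial_{p_j}$ and $V_{0j}=-\partial_{q_j}$. The mollifications $\Psi_n$ are convex, so $|\partial_i\partial_j\Psi_n|\le\Delta\Psi_n$. In Definition \ref{def:reg} for $v=\partial_i\Psi_n$, cut off outside $B_{4\rho}$, we can thus take $w_{0j}=k\lambda^3\partial_j^2\Psi_n$ and all other $w_\alpha=0$. The line integrals of $w_{0j}$ are bounded by $2k\sup_{B_{4\rho}}|\nabla\Psi_n|$. Moreover $\nabla\Psi_n\to\nabla\Psi$ off a Lebesgue null set, which serves as $\cN$. Hence the Langevin equation with an arbitrary finite convex potential has a unique maximal strong solution from every initial point.
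\end{example}

\begin{example}
In \eqref{eq:kin} let $\Sigma$ be singular, for instance of rank one. Let $F$ be locally piecewise Lipschitz with $C^3$ switching functions $f_i(q)$, and suppose that $\Sigma^\top\nabla f_i\ne0$ on $\{f_i=0\}$. The jumps of $F$ need not be matched, and the noise is parallel to every switching surface. Still, (R) holds with $r_i=2$ and $f_i^{[1]}=p\cdot\nabla f_i(q)$.
\end{example}

The last example shows that analyticity in (A) cannot be replaced by smoothness, and that the bracket condition in (H) cannot be dropped. It is a Markovian version of Tsirelson's equation \cite{Ts}.

\begin{example}\label{ex:smooth}
There are $C^\infty$ coefficients $b,\sigma$ on $\R^4$ such that \eqref{eq:matched} with $m=1$, $u=1_{\{x_4>0\}}$ and $X_0=0$ has no strong solution.
\end{example}

\begin{proof}
Let $t_k=2^{-k}$ and $I_k=(t_{k+1},t_k)$ for $k\ge0$. Fix a non-zero $\varphi\in C_c^\infty((\frac12,1))$ with $\varphi\ge0$. Put $\varphi_k(t)=2^{-k^2}\varphi(2^kt)$ and $m_k=\int\varphi_k$. Let $p(k)\in\{0,1\}$ be the parity of $k$. The functions $\sigma^p=\sum_{p(k)=p}\varphi_k$ are smooth. Define the open set
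\[
O=\bigcup_{k\ge1}\big\{(t,y^0,y^1):t\in I_{k-1},\ \sin(\pi y^{p(k)}/m_k)<0\big\},
\]
and consider, with time as a third state variable,
\[
dY^p_t=\sigma^p(t)\big(1_O(t,Y_t)\,dt+dW_t\big),\qquad Y^p_0=0,\qquad p=0,1.
\]
Choose a smooth $f\ge0$ with $O=\{f>0\}$ and add $f(t,Y_t)$ as a fourth coordinate. By It\^o's formula the resulting system has the asserted form. It suffices to show that no solution $Y$ is a function of $W$.

Let $Z_k=Y^{p(k)}_{t_k}$. On $I_{k-1}$ the component $Y^{p(k)}$ is constant. So the feedback is constant on $I_{k-1}$, with value $u_{k-1}=1_{\{\sin(\pi Z_k/m_k)<0\}}$. We have
\[
\frac{Z_k}{m_k}=\frac{Z_{k+2}}{m_k}+u_k+G_k,\qquad G_k=\frac1{m_k}\int\varphi_k\,dW.
\]
Here $Z_{k+2}$ and $u_k$ are $\cF_{t_{k+1}}$-measurable. The variable $G_k$ is independent of $\cF_{t_{k+1}}$ and centred normal with variance at least $1$.

Put $\eta_k=(-1)^{u_k}$ and $\epsilon_k=(-1)^{\lfloor G_k\rfloor}$. Then $\E\epsilon_k=0$ by symmetry. Since $\P(\operatorname{dist}(G_k,\mathbb Z)\le\delta)\le C\delta$ and $\E|Z_{k+2}|\le C2^{-(k+2)^2}$,
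\[
\P(\eta_{k-1}\ne\eta_k\epsilon_k)\le C\,\E|Z_{k+2}|/m_k\le C8^{-k}.
\]
It follows that $|\E\eta_K|\le C8^{-K}$, and that $\P(\eta_k\ne\eta_K\epsilon_{k+1}\cdots\epsilon_K)\le C8^{-k}$ for $K>k$.

Let $\mathcal G_K$ be generated by the increments of $W$ after time $t_{K+1}$. The variables $\epsilon_{k+1},\dots,\epsilon_K$ are $\mathcal G_K$-measurable, and $\eta_K$ is independent of $\mathcal G_K$. Hence $\E\big|\E[\eta_k|\mathcal G_K]\big|\le C8^{-k}$. Martingale convergence as $K\to\infty$ gives $\E\big|\E[\eta_k|W]\big|\le C8^{-k}$, which is less than $1$ for large $k$. As $|\eta_k|=1$, the variable $\eta_k$ is not a function of $W$.
\end{proof}

\appendix
\section{Proof of the gradient estimate}\label{app}

The integration by parts below follows Kusuoka \cite{Ku}. We prove it here because \eqref{eq:fg} holds only locally. Let $D$ be the Malliavin derivative, $H=L^2([0,1];\R^m)$, and $\|\cdot\|_\infty$ the supremum norm. We use three standard results.
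\begin{itemize}
\item[(M1)] For bounded $F\in\mathbb D^{1,2}$ and $k\in\mathbb D^{1,2}(H)$ we have $|\E\langle DF,k\rangle_H|\le\|F\|_{L^\infty}\|k\|_{\mathbb D^{1,2}(H)}$. This follows from duality and \cite[Proposition 1.3.1]{Nu}.
\item[(M2)] Norris' lemma \cite{No}, in the form of \cite[Lemma 4.11]{Ha}: there is $\gamma\in(0,1)$ with the following property. Let $dZ=A\,ds+G\cdot dW$ on $[0,1]$, where $A$ and $G$ are adapted and their $C^{1/3}$ norms have moments of all orders. Then for every $p$ and $\eps\in(0,1)$,
\[
\P\big(\|Z\|_\infty<\eps,\ \|A\|_\infty+\|G\|_\infty\ge\eps^\gamma\big)\le C_p\eps^p.
\]
\item[(M3)] Let $M$ be a positive semidefinite random matrix with moments of all orders. If $\sup_{|\xi|=1}\P(\xi^\top M\xi\le\eps)\le C_p\eps^p$ for all $p$ and $\eps\in(0,1)$, then $M^{-1}$ has moments of all orders \cite[Lemma 2.3.1]{Nu}.
\end{itemize}
In (M2) and (M3) the resulting constants depend only on the dimensions and on the bounds in the hypotheses.

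\begin{proof}[Proof of Lemma \ref{lem:grad}]
\underline{Step 1:} \emph{Scaling.} Let $\lambda=\sqrt t$, and give the letter $i$ the weight $\|i\|=2$ if $i=0$ and $\|i\|=1$ otherwise. By Brownian scaling, $(\phi_{ts})_{s\le1}$ has the law of the flow of the fields $\lambda^{\|i\|}V_i$. Their brackets are the $V^\lambda_\alpha$, and they satisfy \eqref{eq:fg} with coefficients
\[
\lambda^{\|i\|+\|\alpha\|-\|\beta\|}c^i_{\alpha\beta}.
\]
If $i\alpha\in\cA$, these still equal $\delta_{i\alpha,\beta}$. Otherwise the exponent is positive. So the rescaled fields and coefficients are bounded, together with all their derivatives, uniformly in $\lambda\in(0,1]$.

From now on $V_i$, $V_\alpha$, $c^i$ and $\phi$ denote the rescaled objects, and all constants are uniform in $\lambda$ and $x$. Put $X_s=\phi_s(x)$ and $\Xi=\chi(\sup_{s\le1}|X_s|)$. Since $V_j$ has absorbed a factor $\lambda$, the claim becomes
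\begin{equation}\label{eq:goal}
\E\big[\Xi\,|V_j(v\circ\phi_1)(x)|\big]\le CN.
\end{equation}

\medskip
\underline{Step 2:} \emph{A linear representation.} Let $J_s=D\phi_s(x)$, and let the $\cA\times\cA$ matrix $a_s$ solve
\[
da_s=\sum_{i=0}^mc^i(X_s)a_s\circ dW^i_s,\qquad a_0=I.
\]
Like $J$, the matrix $a$ is invertible and its inverse solves a linear equation. By the usual estimates for such equations, $X$, $a$, $a^{-1}$ and their first Malliavin derivatives have bounded moments of all orders.

For a smooth vector field $V$ we have $d(J_s^{-1}V(X_s))=\sum_iJ_s^{-1}[V_i,V](X_s)\circ dW^i_s$. By \eqref{eq:fg} and uniqueness for linear equations, until $X$ leaves $B_{4\rho}$,
\[
J_s^{-1}V_\alpha(X_s)=\sum_{\beta\in\cA}(a_s)_{\alpha\beta}V_\beta(x).
\]
For smooth $g$ define $\pi\in\R^\cA$ by $\pi_\beta=V_\beta(g\circ\phi_1)(x)=\nabla g(X_1)^\top J_1V_\beta(x)$. Recall that $D^j_sX_1=J_1J_s^{-1}V_j(X_s)$. On $\{\Xi\ne0\}$ we obtain
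\begin{equation}\label{eq:rep}
(V_\alpha g)(X_1)=(a_1\pi)_\alpha,\qquad D^j_s[g(X_1)]=(a_s\pi)_j.
\end{equation}

\medskip
\underline{Step 3:} \emph{Non-degeneracy.} Define the symmetric matrix $M$ by
\[
\xi^\top M\xi=\sum_{j=1}^m\int_0^1(a_s\xi)_j^2\,ds.
\]
We show that $M^{-1}$ has bounded moments of all orders. Fix $|\xi|=1$ and let $y_s=a_s\xi$. The components $y_\alpha$, and their It\^o drift and diffusion coefficients, are linear in $y$ with coefficients that are smooth bounded functions of $X$. So their $C^{1/3}$ norms have bounded moments. If $\|\alpha\|\le\ell-1$, the coefficient of $dW^j$ in $dy_\alpha$ is $y_{j\alpha}$. If $\|\alpha\|\le\ell-2$, the It\^o drift of $y_\alpha$ is $y_{0\alpha}+\frac12\sum_{j=1}^my_{jj\alpha}$.

Call an event negligible if its probability is $O(\eps^p)$ for every $p$. Suppose that $\xi^\top M\xi\le\eps$. Outside a negligible event, $\|y_j\|_{C^{1/3}}\le\eps^{-1/6}$ for $1\le j\le m$. The interpolation inequality $\|y\|_\infty\le C\|y\|_{L^2}^{2/5}\|y\|_{C^{1/3}}^{3/5}$ then gives $\|y_j\|_\infty\le C\eps^{1/10}$.

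Assume that, outside a negligible event, all $y_\alpha$ of weight at most $n<\ell$ are bounded by $C$ times a positive power of $\eps$. By (M2), so are their drift and diffusion coefficients. The diffusion coefficients give such a bound for all words $j\alpha$ of weight $n+1$ with $j\ne0$. The drifts, together with the bounds just obtained for $y_{jj\alpha}$, give it for the words $0\alpha$ of weight $n+1$. By induction, $\|y\|_\infty<1$ outside a negligible event when $\eps$ is small. But $|y_0|=|\xi|=1$, where $y_0$ is the value at time $0$. So $\{\xi^\top M\xi\le\eps\}$ is negligible, uniformly in $\xi$, and (M3) applies.

\medskip
\underline{Step 4:} \emph{Integration by parts.} The variable $\sup_{s\le1}|X_s|$ is a limit of maxima over finite sets. Hence it belongs to every $\mathbb D^{1,p}$, and the $H$-norm of its derivative is at most $\sup_s\|DX_s\|_H$. So
\[
\Phi=\Xi\,(1+|a_1^{-1}|^2)
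\]
is non-negative and bounded in every $\mathbb D^{1,p}$. For $\alpha\in\cA$ define
\[
k^j_s=(a_sM^{-1}a_1^\top e_\alpha)_j,\qquad1\le j\le m,
\]
where $e_\alpha$ is the corresponding unit vector. By Step 3, $k$ is bounded in every $\mathbb D^{1,p}(H)$. By \eqref{eq:rep}, on $\{\Phi\ne0\}$,
\[
\langle D[g(X_1)],k\rangle_H=\pi^\top MM^{-1}a_1^\top e_\alpha=(V_\alpha g)(X_1).
\]
Applying (M1) to $g(X_1)$ and $\Phi k$ gives $|\E[\Phi\,(V_\alpha g)(X_1)]|\le C\|g\|_\infty$ for $g\in C_c^\infty$. Since $X_1\in B_{2\rho}$ on $\{\Phi\ne0\}$, we may cut off $g$, and so for every smooth $g$
\begin{equation}\label{eq:ibp}
\big|\E[\Phi\,(V_\alpha g)(X_1)]\big|\le C\sup_{B_{3\rho}}|g|.
\end{equation}

\medskip
\underline{Step 5:} \emph{Integration along flow lines.} Let $w\ge0$ be smooth with $\int_0^\kappa w(e^{sV_\alpha}z)\,ds\le N$ for $z\in B_{3\rho}$. Put
\[
g(z)=-\int_0^\kappa\Big(1-\frac s\kappa\Big)w(e^{sV_\alpha}z)\,ds.
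\]
Then $|g|\le N$ on $B_{3\rho}$, and integration by parts in $s$ gives
\[
V_\alpha g(z)=w(z)-\frac1\kappa\int_0^\kappa w(e^{sV_\alpha}z)\,ds.
\]
Thus $w\le V_\alpha g+N/\kappa$ on $B_{3\rho}$, and \eqref{eq:ibp} yields $\E[\Phi\,w(X_1)]\le CN$. By uniform approximation on $\overline B_{4\rho}$, this extends to continuous $w\ge0$.

Finally let $v$ be $N$-regular, and let $w_\alpha$ be the functions from Definition \ref{def:reg} for our $\lambda$. The first identity in \eqref{eq:rep}, with $g=v$, shows that on $\{\Xi\ne0\}$
\[
V_j(v\circ\phi_1)(x)=\sum_{\alpha\in\cA}(a_1^{-1})_{j\alpha}(V_\alpha v)(X_1).
\]
Hence the left-hand side of \eqref{eq:goal} is at most $\sum_\alpha\E[\Phi\,w_\alpha(X_1)]\le CN$.
\end{proof}

\end{document}
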